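\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\eps}{\epsilon}

\title{Optimal Supply for Jointly Private Packing via Price-Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supply per resource that an $(\eps,\delta)$-jointly differentially private algorithm needs in order to solve a packing problem with $n$ agents and $m$ resources, feasibly and with additive loss $\alpha n$. The best previous bound, due to Huang and Zhu (SODA '18), is $\tilde O(\sqrt m/\alpha\eps)$. We show that the right answer decreases with $n$. Up to a constant factor it is
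\[
\min\Big\{n,\ \frac{m\ln(1/\delta)}{\alpha^2\eps^2 n}\Big\},
\]
provided that $\delta$ is polynomially small and $n$ is below $m/\alpha\eps$ by a factor of order $\ln\ln(m/\delta)$. This is a polynomial improvement when the agents far outnumber the supply, and it removes the extra logarithmic factors when they do not. We also show that once $n\ge\tilde O(m/\alpha\eps)$, no assumption on the supply is needed.
\end{abstract}

\section{Introduction}

An allocation of shared resources can reveal what the participants asked for. Differential privacy~\cite{DMNS} is too strong a remedy here, because a useful allocation to an agent must depend on her own request~\cite{HHRRW}. Joint differential privacy~\cite{KPRU} asks only that the allocations to everyone else reveal little about her.

In the packing problem, $n$ agents compete for $m$ resources, each with supply $b$. Every agent has a private menu of bundles, with values and demands in $[0,1]$. The goal is a feasible allocation whose value is within $\alpha n$ of the optimum. Hsu et al.~\cite{HHRW} gave the first general jointly private algorithm, which may violate the constraints. Huang and Zhu~\cite{HZ18} obtained exact feasibility when $b\ge\tilde O(\sqrt m/\alpha\eps)$, and later achieved the same bound in time linear in $n$~\cite{HZ19}. They also proved a lower bound of $\Omega(\sqrt{m\ln(1/\delta)}/\alpha\eps)$, so the problem has been regarded as settled up to logarithmic factors. However, the instances behind that lower bound have $n=\Theta(b)$. They say nothing about markets with many more agents than copies of a resource.

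\medskip
\textbf{Our contributions.}
Throughout, $\eps\in(0,1]$, $\delta\in(0,\frac12]$ and $\alpha\in(0,1)$. We say that an algorithm \emph{succeeds} if its output is feasible and has value at least $\OPT-\alpha n$. As in~\cite{HZ18}, allocations may be fractional. Our first result (Sec.~\ref{sec:alg}) is the following.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and an $(\eps,\delta)$-jointly differentially private algorithm that succeeds with probability at least $1-\delta$ whenever
\[
b\ \ge\ C\left(\frac{m\ln(1/\delta)}{\alpha^2\eps^2 n}+\frac{\ln(1/\delta)\,\ln\ln(10m/\delta)}{\alpha\eps}\right).
\]
It runs for $\tilde O\big(\sqrt m\,(n/\alpha b)^2\big)$ rounds, each of which computes one best response per agent.
\end{theorem}

The first term asks that the geometric mean $\sqrt{nb}$, rather than $b$ itself, be of order $\sqrt{m\ln(1/\delta)}/\alpha\eps$. The problem is trivial unless $n>b$. Hence supply $O(\sqrt{m\ln(1/\delta)}/\alpha\eps)$ suffices for every $n$, with no further logarithm, as long as $\ln(1/\delta)\le m/(\ln\ln(10m/\delta))^2$. For larger $n$ much less suffices. For instance, if $n=m$ and $\alpha,\eps$ are constants, the requirement drops from $\tilde O(\sqrt m)$ to $\tilde O(1)$.

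Like its predecessors, the algorithm posts prices, collects best responses, and updates the prices from noisy demands. It has two new ingredients. The first is that \emph{the noise variance of a resource is inversely proportional to its current price}. An agent never buys a bundle that costs more than $1$, so she cannot use much of the expensive resources. Those resources can therefore be measured accurately at a small cost in privacy, and they are the ones for which errors are costly.

The second ingredient avoids a union bound over the resources. We add a drift, depending on the private data, that pushes each noisy counter up when it falls behind the true one. The main difficulty is that this drift leaks information, and that an agent's demand may adapt to the noise so as to fall on the counters where the drift is steepest. Lemma~\ref{lem:hardy} shows that such adaptivity costs only a constant factor.

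Next, we prove a matching lower bound (Sec.~\ref{sec:hard}).

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ with the following property. Let $1/n\le\alpha\le c$ and $\delta\le(\eps/n)^2$. Consider an $(\eps,\delta)$-jointly differentially private algorithm for $n$ agents and $m$ resources of supply $b$.
\begin{enumerate}
\item[(a)] If it succeeds with probability $0.99$ on every instance and $n\le \frac{cm}{\alpha\eps}$, then $b\ge c\min\big\{n,\frac{m\ln(1/\delta)}{\alpha^2\eps^2n}\big\}$.
\item[(b)] If it succeeds with probability $1-\delta$ on every instance and $n\le \frac{cm\ln(1/\alpha)}{\alpha\eps}$, then $b\ge c\min\big\{n,\frac{\ln(1/\alpha)}{\alpha\eps}\big\}$.
\end{enumerate}
\end{theorem}

Part (a) applies the reduction from query release of~\cite{HZ18} to many disjoint markets at once. As in that paper, it uses exponentially large menus. Part (b) shows that the second term of Theorem~\ref{thm:main} cannot simply be deleted.

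Some upper bound on $n$ is necessary in Theorem~\ref{thm:hard}. Beyond it, a second algorithm needs no supply assumption at all (Sec.~\ref{sec:large}).

\begin{theorem}\label{thm:large}
Let $\bar\ell=\ln(10mn/\delta)$. For arbitrary supplies $b_j>0$, there is an $(\eps,\delta)$-jointly differentially private algorithm that with probability at least $1-\delta$ outputs a feasible allocation of value $\OPT-O(m\bar\ell\ln\bar\ell/\eps)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha$ and $\delta$ be as in Theorem~\ref{thm:hard}. Let $b^*$ be the infimum of the supplies for which some $(\eps,\delta)$-jointly differentially private algorithm succeeds with probability $1-\delta$ on every instance. For absolute constants $c$ and $C$,
\[
b^*=\begin{cases}
\Theta\Big(\min\Big\{n,\dfrac{m\ln(1/\delta)}{\alpha^2\eps^2n}\Big\}\Big)&\text{if } n\le\dfrac{cm}{\alpha\eps\ln\ln(10m/\delta)},\\[2.5ex]
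0&\text{if } n\ge\dfrac{Cm\bar\ell\ln\bar\ell}{\alpha\eps}.
\end{cases}
\]
\end{corollary}

Indeed, in the first case the first term of Theorem~\ref{thm:main} dominates the second. We do not determine $b^*$ in the polylogarithmic window between the two cases. By Theorem~\ref{thm:hard}(b), the drop to zero does not occur at $n=O(m/\alpha\eps)$, so some logarithm is inherent. We also leave open the case $\delta=0$, and whether the linear running time of~\cite{HZ19} can be kept when $n/b$ is large. Table~\ref{tab} compares the known bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
& Sufficient supply & Exact feasibility\\ \hline
Hsu et al.~\cite{HHRW} & $\tilde O(m/\alpha\eps)$ on average & No\\ \hline
Huang and Zhu~\cite{HZ18,HZ19} & $\tilde O(\sqrt m/\alpha\eps)$ & Yes\\ \hline
Theorem~\ref{thm:main} & $O\big(\frac{m\ln(1/\delta)}{\alpha^2\eps^2n}\big)+\tilde O\big(\frac1{\alpha\eps}\big)$ & Yes\\ \hline
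Theorem~\ref{thm:large}, for $n\ge\tilde O(m/\alpha\eps)$ & any $b>0$ & Yes\\ \hline
\end{tabular}
\caption{Supply requirements for additive loss $\alpha n$.}\label{tab}
\end{table}

\textbf{Other related work.}
Hsu et al.~\cite{HHRRW} handle matchings and gross substitutes with polylogarithmic supply. The algorithm of~\cite{HZ19} varies the noise from round to round, but uses one scale for all resources. Chen and Chua~\cite{CC} bound the optimality gap and the constraint violation of noisy dual mirror descent for convex allocation problems. Yang et al.~\cite{YZMR} study the online problem. Ene et al.~\cite{ENNV} study positive linear programs in a different model, where the constraints are private and a few of them may be violated.

Several of our tools are borrowed. A variance inversely proportional to a weight also arises in adversarial bandits, and we use the square-root regularizer with which Audibert and Bubeck~\cite{AB} removed a logarithm there. For counting queries, the question of avoiding the union bound was raised by Steinke and Ullman~\cite{SU} and answered by Dagan and Kur~\cite{DK} and by Ghazi et al.~\cite{GKM}. Our drift can be seen as a dynamic counterpart of the bounded noise of~\cite{DK}. The lower bound uses fingerprinting~\cite{BUV,BSU}, amplified by group privacy as in~\cite{SU}.

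\section{Preliminaries}

\subsection{The packing problem and its dual}

The data of agent $i\in[n]$ is a finite menu of bundles $(\pi,a)\in[0,1]\times[0,1]^m$, which always contains the empty bundle $(0,0)$. Here $\pi$ is the value and $a_j$ is the demand for resource $j$. An allocation $x$ gives each agent a distribution over her menu. We write $\val(x)$ for its expected total value and $d(x)\in[0,n]^m$ for its expected total demand. Given public supplies $b_j$, the \emph{excess} of $x$ is
\[
\exc(x)=\max\{0,\ \max_j\,(d_j(x)-b_j)\}.
\]
The allocation is feasible if its excess is zero, and $\OPT$ is the largest value of a feasible allocation. Theorem~\ref{thm:main} extends to unequal supplies with minimum $b$, by multiplying the demands for resource $j$ by $b/b_j$.

At prices $p\ge0$, a best response is a bundle maximizing $\pi-\langle p,a\rangle$, with ties broken by a fixed rule. Let $x^*(p)$ give every agent her best response. Comparison with the empty bundle shows that
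\begin{equation}\label{eq:afford}
\langle p,a\rangle\le1\quad\text{for every best response }(\pi,a).
\end{equation}
The dual objective is $D(p)=\sum_jb_jp_j+\sum_i\max_{(\pi,a)}(\pi-\langle p,a\rangle)$, where the maximum is over the menu of agent $i$. It is convex and piecewise linear, with $\partial_jD(p)=b_j-d_j(x^*(p))$ almost everywhere. Weak duality gives
\begin{equation}\label{eq:dual}
D(p)=\val(x^*(p))+\textstyle\sum_jp_j\big(b_j-d_j(x^*(p))\big)\ \ge\ \OPT.
\end{equation}

\subsection{Joint differential privacy}

Two datasets are $i$-neighbors if they differ only in the menu of agent $i$. A mechanism $\mathcal M$ is $(\eps,\delta)$-differentially private if $\Pr[\mathcal M(\mathcal D)\in E]\le e^\eps\Pr[\mathcal M(\mathcal D')\in E]+\delta$ for all $i$, all $i$-neighbors $\mathcal D,\mathcal D'$ and all events $E$. It is \emph{jointly} differentially private if this holds for all events that depend only on the allocations to agents other than $i$.

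We use three standard facts. First, a mechanism is $(\eps,\delta)$-differentially private if, for every ordered pair of neighbors, the log-likelihood ratio of its output exceeds $\eps$ with probability at most $\delta$. Second, privacy parameters add under adaptive composition. Third (group privacy), changing $\nu$ agents turns $(\eps,\delta)$ into $(\nu\eps,\nu e^{\nu\eps}\delta)$.

\begin{lemma}[Billboard Lemma~\cite{HHRRW}]\label{lem:bill}
If each agent's allocation is a function of her own data and of one $(\eps,\delta)$-differentially private message, then the allocation is $(\eps,\delta)$-jointly differentially private.
\end{lemma}

\section{Dual update with price-dependent noise}\label{sec:alg}

We use the abbreviations
\[
\Lambda=\ln(10/\delta),\qquad \ell=\ln(10m/\delta),\qquad \kappa=2\ln\ell\in(2,\ell],\qquad M=m+\Lambda .
\]
The drift is the function $G$ defined by
\[
G(u)=144+g_0(u),\qquad\text{where}\quad g_r(u)=144\int_1^\kappa\lambda^re^{-\lambda u}\,d\lambda\quad(r\in\mathbb Z).
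\]

Algorithm~\ref{alg} keeps the true cumulative over-demand $y$ in units of a tolerance $s$, and it publishes a noisy version $\theta$. We call $u=\mathbf 1+\theta-y$ the \emph{buffer}. It starts at $u^1=\mathbf 1$, and each coordinate evolves by
\begin{equation}\label{eq:buffer}
u^{t+1}_j=u^t_j+\tau^t_jG(u^t_j)+\sqrt{\tau^t_j}\,\xi^t_j .
\end{equation}
The drift grows steeply as $u_j$ decreases, and this will keep every buffer above $-1$.

\begin{algorithm}[ht]
\caption{Dual update with price-dependent noise}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{input:} menus; supplies $b_j\in[0,n]$; penalty $\Pi>0$; tolerance $s>0$.
\STATE \textbf{parameters:} $k=2M/\Pi$;\ \ $W=\max\{1,n/s\}$;\ \ $T=\lceil C_2\sqrt M\,\ell^4W^2\rceil$ for a large constant $C_2$;\ \ $Q=\{q\in\mathbb R^m: q_j\ge1/W\text{ for all }j,\ \sum_jq_j\le3M\}$;\ \ $\theta^1=y^1=0$.
\FOR{$t=1,\dots,T$}
\STATE Let $q^t$ maximize $\langle q,\theta^t\rangle+2\sum_j\sqrt{q_j}$ over $Q$, and let $x^t=x^*(q^t/k)$.
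\STATE For each $j$, let $z^t_j=\dfrac{d_j(x^t)-b_j}{sT}$,\ \ $\tau^t_j=\dfrac1{Tq^t_j}$,\ \ $u^t_j=1+\theta^t_j-y^t_j$, and draw $\xi^t_j\sim N(0,1)$.
\STATE For each $j$, let $y^{t+1}_j=y^t_j+z^t_j$ and $\theta^{t+1}_j=\theta^t_j+z^t_j+\tau^t_jG(u^t_j)+\sqrt{\tau^t_j}\,\xi^t_j$.
\ENDFOR
\STATE \textbf{output:} $\bar x=\frac1T\sum_tx^t$.
\end{algorithmic}
\end{algorithm}

The maximization in line 4 is a one-dimensional search for a Lagrange multiplier. Both Theorem~\ref{thm:main} and Theorem~\ref{thm:large} will follow from the next statement.

\begin{proposition}\label{prop}
There are absolute constants $C_0$ and $C_1$ such that the following holds if
\begin{equation}\label{eq:s}
s\ \ge\ C_0\big(\sqrt{M\Lambda/\Pi}+\kappa\Lambda\big)/\eps .
\end{equation}
The transcript $(\theta^t)_{t\le T+1}$ is $(\eps,\delta)$-differentially private, and with probability at least $1-\delta$,
\[
\val(\bar x)-\Pi\cdot\exc(\bar x)\ \ge\ \OPT-C_1\Pi s .
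\]
\end{proposition}

\subsection{Controlling the buffers}

A quantity indexed by $(t,j)$ is \emph{predictable} if it is determined by the noise of the rounds before $t$. The pair $(t,j)$ is \emph{active} if $u^{t'}_j\ge-1$ for all $t'\le t$. This property is predictable. Let $\mathcal N$ be the event that $|\xi^t_j|\le\Xi:=\sqrt{2\ln(20mT/\delta)}$ for all $t$ and $j$. Then $\Pr[\mathcal N]\ge1-\delta/10$.

We often drop the indices $(t,j)$. In that case $u^+$ and $\theta^+$ denote the values in the next round, $G$ and $g_r$ are evaluated at $u$, and $\sum$ ranges over all $t\in[T]$ and $j\in[m]$. The next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gauss}
Let $A$ and $B$ be predictable, with $0\le B\le\frac14$. For any $\beta\in(0,1)$, with probability at least $1-\beta$,
\[
\textstyle\sum(A\xi+B\xi^2)\le\sum(A^2+2B)+\ln(1/\beta).
\]
\end{lemma}

\begin{lemma}\label{lem:g}
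The functions $g_r$ have the following properties.
\begin{enumerate}
\item[(i)] $g_r'=-g_{r+1}$ and $0<g_{r+1}\le\kappa g_r$. Also $g_r(u+v)\le2g_r(u)$ if $|v|\le1/(2\kappa)$.
\item[(ii)] $g_1^2\le g_0g_2$.
\item[(iii)] $g_{r+1}\le Gg_r/24$ for $r\in\{0,2\}$.
\item[(iv)] $G(u)\le144\ell^2$ for $u\ge-1$. Also $g_{-1}(1)\le144$ and $g_{-1}(-1)-g_{-1}(1)>4\ell$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:small}
If $C_2$ is large enough, every active pair satisfies
\[
\tau G^2\le1,\qquad 4\sqrt q/T\le\tfrac14,\qquad 4T(3M)^{3/2}(z+\tau G)^2\le M.
\]
On $\mathcal N$, it also satisfies $|u^+-u|\le1/(2\kappa)$ and $\sqrt q\,|\theta^+-\theta|\le\frac12$.
\end{lemma}

The following lemma says that the potentials $g_{-1}(u)$ and $g_1(u)$ tend to decrease. It drives both the privacy and the approximation analysis.

\begin{lemma}\label{lem:drift}
Let $r\in\{0,2\}$. Let $w\ge0$ be predictable weights that vanish on inactive pairs and satisfy $wg_r\le G/4$. Then, outside an event of probability $\beta$, on $\mathcal N$ we have
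\[
\textstyle\sum w\big(g_{r-1}(u^+)-g_{r-1}(u)+\frac12\tau Gg_r\big)\le\ln(1/\beta).
\]
\end{lemma}

\begin{proof}
Consider an active pair on $\mathcal N$, and let $v=u^+-u=\tau G+\sqrt\tau\xi$. We apply Taylor's theorem with Lemma~\ref{lem:g}(i). We then use Lemma~\ref{lem:g}(iii) and the bound $v^2\le2\tau^2G^2+2\tau\xi^2\le2\tau(1+\xi^2)$. This gives
\[
g_{r-1}(u^+)-g_{r-1}(u)\le-g_rv+g_{r+1}v^2\le-\tfrac{11}{12}\tau Gg_r-\sqrt\tau g_r\xi+\tfrac1{12}\tau Gg_r\xi^2 .
\]
Apply Lemma~\ref{lem:gauss} with $A=-w\sqrt\tau g_r$ and $B=\frac1{12}w\tau Gg_r$. This is allowed because $B\le\tau G^2/48\le\frac14$ on active pairs, and $B=0$ otherwise. Since $A^2+2B\le(\frac14+\frac16)w\tau Gg_r$ and $-\frac{11}{12}+\frac14+\frac16=-\frac12$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:good}
There is an event $\mathcal G\subseteq\mathcal N$ of probability at least $1-3\delta/10$ on which $u^t_j\ge-1$ for all $j$ and all $t\le T+1$, and $\sum\tau g_0^2\le288m+8\Lambda$.
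\end{lemma}

\begin{proof}
Fix $j$. Use Lemma~\ref{lem:drift} with $r=0$ and $\beta=\delta/(10m)$, putting weight $\frac14$ on the active pairs of resource $j$ and weight $0$ elsewhere. If $u_j$ first drops below $-1$ at time $t$, the sum telescopes and gives $g_{-1}(u^t_j)-g_{-1}(1)\le4\ell$. As $g_{-1}$ is decreasing, this contradicts Lemma~\ref{lem:g}(iv). A union bound over $j$ proves the first claim.

Next, use weight $\frac14$ on all active pairs and $\beta=\delta/10$. Telescoping gives $\frac18\sum\tau Gg_0\le\frac14mg_{-1}(1)+\Lambda$. Since $g_0\le G$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (privacy)}

We prove the privacy claim of Proposition~\ref{prop}. Joint privacy then follows from Lemma~\ref{lem:bill}, because each agent's share of $\bar x$ is determined by her menu and the transcript.

Fix $i$-neighbors $\mathcal D$ and $\mathcal D'$, and run the algorithm on $\mathcal D$. The transcript up to $\theta^t$ determines $q^t$ and $\tau^t$. Together with the dataset it also determines $y^t$. Let $y'^t$ be the vector that the same transcript determines for $\mathcal D'$, and put
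\[
h^t=y^t-y'^t,\qquad \Delta^t=h^{t+1}-h^t=\frac{a^t-a'^t}{sT}.
\]
Here $a^t$ and $a'^t$ are the demands of agent $i$'s best responses under the two datasets. Both $h$ and $\Delta$ are predictable. Also $h^1=0$, and $|h|\le1/s\le1/(2\kappa)$ by~\eqref{eq:s}.

We have $(a_j-a'_j)^2\le a_j+a'_j$, and \eqref{eq:afford} gives $\langle q^t,a^t+a'^t\rangle\le2k$. Therefore
\begin{equation}\label{eq:energy}
\mathcal E:=\sum\frac{\Delta^2}\tau=\frac1{s^2T}\sum_t\sum_jq^t_j(a^t_j-a'^t_j)^2\le\frac{2k}{s^2}.
\end{equation}
This is where the price-dependent noise pays off: the bound involves $k$ in place of $m$.

Under either dataset, the coordinates of $\theta^{t+1}$ given the past are independent Gaussians with variances $\tau^t_j$. The buffer under $\mathcal D'$ is $u+h$. So the log-likelihood ratio of the transcript is
\begin{equation}\label{eq:llr}
\sum\big(\mu\xi+\tfrac12\mu^2\big),\qquad\text{where}\quad\mu=\frac{\Delta+\tau\big(G(u)-G(u+h)\big)}{\sqrt\tau}.
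\end{equation}
By Lemma~\ref{lem:g}(i), $|G(u)-G(u+h)|\le2g_1|h|$. Hence
\begin{equation}\label{eq:V}
V:=\sum\mu^2\le2\mathcal E+8H,\qquad\text{where}\quad H=\sum\tau g_1^2h^2 .
\end{equation}
The quantity $H$ measures what the drift leaks. The next lemma is an inequality of Hardy type: it bounds a weighted norm of $h$ by a norm of its increments.

\begin{lemma}\label{lem:hardy}
Outside an event of probability $\delta/10$, on $\mathcal G$ we have $H\le68\,\mathcal E+16\kappa^2\Lambda/s^2$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:drift} with $r=2$, $\beta=\delta/10$, and $w=s^2h^2/(4\kappa^2)$ on active pairs. These weights are allowed because $s|h|\le1$ and $g_2\le\kappa^2g_0$. On $\mathcal G$ all pairs are active. By Lemma~\ref{lem:g}(ii) we have $Gg_2\ge g_1^2$, so
\begin{equation}\label{eq:h1}
\sum h^2\big(g_1(u^+)-g_1(u)\big)\le-\tfrac12H+4\kappa^2\Lambda/s^2 .
\end{equation}
On $\mathcal G$ we also have $g_1(u^+)\le2g_1$ and $\tau g_1\le\tau G^2/24\le\frac12$. By the AM--GM inequality,
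\begin{equation}\label{eq:h2}
g_1(u^+)\big((h+\Delta)^2-h^2\big)\le4g_1|h||\Delta|+2g_1\Delta^2\le\tfrac14\tau g_1^2h^2+17\Delta^2/\tau .
\end{equation}
Sum \eqref{eq:h2} over all pairs and add \eqref{eq:h1}. The left side telescopes to $\sum_jg_1(u^{T+1}_j)(h^{T+1}_j)^2\ge0$. Hence $0\le-\frac14H+17\mathcal E+4\kappa^2\Lambda/s^2$.
\end{proof}

Combine \eqref{eq:energy}, \eqref{eq:V} and Lemma~\ref{lem:hardy}. With probability at least $1-4\delta/10$,
\[
V\le\frac{1092k+128\kappa^2\Lambda}{s^2}\le\frac{\eps^2}{6\Lambda},
\]
where the last step uses \eqref{eq:s} with $C_0$ large enough. Now apply Lemma~\ref{lem:gauss} with $A=2\Lambda\mu/\eps$ and $B=0$. With probability at least $1-\delta/10$, it gives $\sum\mu\xi\le2\Lambda V/\eps+\eps/2$. So with probability at least $1-\delta/2$, the ratio \eqref{eq:llr} is at most $3\Lambda V/\eps+\eps/2\le\eps$. This proves privacy.

\subsection{Proof of Theorem~\ref{thm:main} (approximation)}

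\subsubsection{The regret bound}

Let $\Phi(\theta)=\max_{q\in Q}\big(\langle q,\theta\rangle+2\sum_j\sqrt{q_j}\big)$. We need the following standard stability bound, whose proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:stable}
Suppose $q$ attains $\Phi(\theta)$ and $\sqrt{q_j}\,|v_j|\le\frac12$ for all $j$. Then
\[
\textstyle\Phi(\theta+v)\le\Phi(\theta)+\langle q,v\rangle+2\sum_jq_j^{3/2}v_j^2 .
\]
\end{lemma}

We now prove the second claim of Proposition~\ref{prop}. Work on $\mathcal G$, and apply Lemma~\ref{lem:stable} in every round. Since $q\tau=1/T$ and $(\theta^+-\theta)^2\le2(z+\tau G)^2+2\tau\xi^2$,
\[
\Phi(\theta^{T+1})\le\Phi(0)+\sum qz+\sum\frac GT+\sum\Big(\sqrt{\frac qT}\,\xi+\frac{4\sqrt q}T\xi^2\Big)+4\sum q^{3/2}(z+\tau G)^2 .
\]
We bound the five terms in order. In every round $\sum_jq_j\le3M$, and hence $\sum_j\sqrt{q_j}\le2M$ and $\sum_jq_j^{3/2}\le(3M)^{3/2}$.
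\begin{itemize}
\item The first term is at most $4M$.
\item By \eqref{eq:dual} at the prices $q^t/k$, the second is at most $\frac ks(\val(\bar x)-\OPT)$.
\item We have $g_0/T=\tau g_0q\le\frac12\tau g_0^2+q/(2T)$. By Lemma~\ref{lem:good}, the third term is at most $144m+(144m+4\Lambda)+\frac32M\le290M$.
\item By Lemma~\ref{lem:gauss}, outside an event of probability $\delta/10$ the fourth is at most $3M+16M+\Lambda\le20M$.
\item By Lemma~\ref{lem:small}, the fifth is at most $M$.
\end{itemize}

For a lower bound on $\Phi(\theta^{T+1})$, note that $y^{T+1}_j=(d_j(\bar x)-b_j)/s\ge-W$. On $\mathcal G$ we also have $\theta^{T+1}_j\ge y^{T+1}_j-2$. Choose $q\in Q$ with all coordinates equal to $1/W$, and if $\exc(\bar x)>0$, add $2M$ to the coordinate of a most over-demanded resource. This gives
\[
\Phi(\theta^{T+1})\ge2M\exc(\bar x)/s-m-6M .
\]
Hence $2M\exc(\bar x)/s\le322M+\frac ks(\val(\bar x)-\OPT)$. Multiplying by $s/k$ proves Proposition~\ref{prop} with $C_1=161$.

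\subsubsection{Optimality and feasibility}

If $b\ge n$, give every agent her most valuable bundle. Otherwise run Algorithm~\ref{alg} with $\Pi=2n/b$ and $s=\alpha b/(4C_1)$. Then $\sqrt{M\Lambda/\Pi}\le\sqrt{m\Lambda b/n}+\Lambda$, so the hypothesis of Theorem~\ref{thm:main} implies \eqref{eq:s}. Writing $v=\exc(\bar x)$, with probability at least $1-\delta$ we have
\[
\val(\bar x)-2nv/b\ge\OPT-\alpha n/2 .
\]
The allocation $\bar x/(1+v/b)$ is feasible, where scaling moves probability to the empty bundle. So $\val(\bar x)\le(1+v/b)\OPT\le\OPT+nv/b$. The two inequalities together give $v\le\alpha b/2$.

We output $\bar x/(1+\alpha/2)$. It is feasible, and its value is at least $(\OPT-\alpha n/2)/(1+\alpha/2)\ge\OPT-\alpha n$. The number of rounds is $T=\tilde O(\sqrt m(n/\alpha b)^2)$. This proves Theorem~\ref{thm:main}.\qed

\medskip
The same proof works for any public bound $U\ge\max\{\OPT,b\}$, taking $\Pi=2U/b$. It gives loss $\alpha U$, with $U$ in place of $n$ in the supply requirement.

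\section{Hardness (Theorem~\ref{thm:hard})}\label{sec:hard}

In this section $L=\alpha n\ge1$ and $\Lambda_0=\ln(1/\delta)$. Since $n\ge1/c$, we may assume that $n\ge576$, and hence that $\Lambda_0\ge4$. An algorithm for supply $b$ yields one for any supply $b'\ge b$, by multiplying all demands by $b/b'$. So it suffices to rule out a single supply of the claimed order. Agents not mentioned in a construction have only the empty bundle.

The next lemma is essentially the lower bound of Steinke and Ullman~\cite{SU}. We include a proof, using the fingerprinting identity of~\cite{BSU}, because we need an explicit range of parameters.

\begin{lemma}\label{lem:fp}
Let $1\le N\le n$ and $N\eps\le10^{-3}\min\{k,\sqrt{k\Lambda_0}\}$. There is a distribution on matrices in $\{0,1\}^{N\times k}$ such that every estimator $\hat S$ of the column sums $S$ that is $(\eps,\delta)$-differentially private in the rows has $\E\|\hat S-S\|_1\ge kN/24$.
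\end{lemma}

\begin{proof}
Let $\nu=\min\{N,\lfloor\Lambda_0/(4\eps)\rfloor\}$ and $r=\lfloor N/\nu\rfloor$, so that $r\nu\ge N/2$. Draw $\mu$ uniformly from $[0,1]^k$, and draw independent bits $X_{ij}\sim\mathrm{Bernoulli}(\mu_j)$ for $i\in[r]$ and $j\in[k]$. The matrix consists of $\nu$ copies of each row $X_i$, padded with zero rows.

Suppose $\hat S$ violates the lemma. Let $f_j$ be $\hat S_j/(r\nu)$ clipped to $[0,1]$, and let $\bar X_j=\frac1r\sum_iX_{ij}$. Then $\sum_j\E|f_j-\bar X_j|\le k/12$. Put $Z_i=\sum_jf_j(X_{ij}-\mu_j)$.

The function $F(t)=\E[f_j\mid\mu_j=t]$ satisfies $t(1-t)F'(t)=\E[f_j\sum_i(X_{ij}-t)\mid\mu_j=t]$. Integration by parts gives
\[
\textstyle\E\big[f_j\sum_i(X_{ij}-\mu_j)\big]=\E[(2\mu_j-1)f_j]\ge\frac16-\E|f_j-\bar X_j| .
\]
Hence $\sum_i\E Z_i\ge k/12$.

Define $Z_i'$ like $Z_i$, but compute $f$ after replacing the copies of $X_i$ by zero rows. Hoeffding's lemma gives $\E e^{\lambda Z'_i}\le e^{\lambda^2k/8}$. By group privacy, the laws $\mathsf P$ and $\mathsf P'$ of $Z_i$ and $Z_i'$ satisfy $\mathsf P(E)\le e^{\nu\eps}\mathsf P'(E)+\delta'$ for all $E$, where $\delta'=\nu\delta^{3/4}$. Our assumptions give $2\delta'\le\nu\eps$ and $r\delta'\le n^{-1/2}\le1/24$.

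The measure $\min\{\mathsf P,e^{\nu\eps}\mathsf P'\}$ has mass at least $1-\delta'\ge e^{-\nu\eps}$. By Jensen's inequality, the mean of its normalization is at most $\min_{\lambda>0}(2\nu\eps/\lambda+\lambda k/8)=\sqrt{k\nu\eps}$. Since $Z_i\le k$, we get $\E Z_i\le\sqrt{k\nu\eps}+k\delta'$. Summing over $i$ gives $k/24\le r\sqrt{k\nu\eps}$. Therefore
\[
k\le576N^2\eps/\nu\le576\max\{N\eps,\ 8N^2\eps^2/\Lambda_0\}<k,
\]
which is a contradiction.
\end{proof}

Both parts of the theorem use $P$ disjoint markets, where $1\le P\le\min\{m,2L\}$ is chosen below. Set
\[
N=\lceil100L/P\rceil\le200L/P,\qquad b=\lfloor n/(2P)\rfloor\ge n/(4P).
\]
For $\alpha\le1/800$ we have $N\le b$. Each market will have at most $2b$ agents, so there are at most $n$ agents in total.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $P=\lceil C\eps^2L^2/(m\Lambda_0)\rceil$, where $C$ is a large constant and $c\le1/C$ is small enough. Since $\eps L\le cm$, we have $P\le\min\{m,2L\}$. Let $k=\lfloor m/P\rfloor\ge m/(2P)$. Then
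\[
N\eps\le400ck,\qquad(N\eps)^2\le8\cdot10^4\,k\Lambda_0/C,
\]
so Lemma~\ref{lem:fp} applies. Moreover $b=\Omega(\min\{n,m\Lambda_0/(\alpha^2\eps^2n)\})$.

Each market has $k$ resources and an independent matrix drawn as in Lemma~\ref{lem:fp}. For each row there is a \emph{data agent}, whose only nonempty bundle has that row as its demand and has value $1$. There are also $b$ \emph{fillers}. A filler may take any demand $a\in\{0,1\}^k$, at value $\|a\|_1/(2k)$.

Let $z_j$ be the fillers' total use of resource $j$, and let $\hat S_j$ be $b-z_j$ clipped to $[0,N]$. By joint privacy, $\hat S$ is differentially private in the rows.

Compare the output with the feasible allocation that serves all data agents and leaves the remaining $b-S_j$ units of each resource to the fillers. Let $\omega$ be the unserved mass of data agents in a market, and let $e_j=b-z_j-S_j$. If the output is feasible then $e_j\ge-\omega$, so $|e_j|\le e_j+2\omega$. The value of the market therefore falls short by
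\[
\textstyle\omega+\frac1{2k}\sum_je_j\ \ge\ \frac1{2k}\sum_j|e_j|\ \ge\ \frac1{2k}\|\hat S-S\|_1 .
\]
On success these shortfalls sum to at most $L$, and in any case $\|\hat S-S\|_1\le kN$. Take expectations and apply Lemma~\ref{lem:fp} to each market. This gives $PN/24\le2L+PN/100$, which contradicts $PN\ge100L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Let $P=\lceil400\eps L/\ln(1/\alpha)\rceil$. For small $c$ we have $P\le\min\{m,2L\}$. Also $N\eps\le\frac12\ln(1/\alpha)$ and $b=\Omega(\min\{n,\ln(1/\alpha)/(\alpha\eps)\})$.

Each market has one resource, $b$ \emph{high} agents of value $1$, and $b$ \emph{low} agents of value $\frac12$, all with demand $1$. Fix $R=\lfloor b/N\rfloor$ disjoint groups of $N$ high agents in each market. Independently for each market, with probability $\frac12$ we leave it \emph{full}. Otherwise we \emph{remove} a uniformly random group, by giving its members only the empty bundle.

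Define the loss of a market to be its optimum minus its value if the algorithm succeeds, and zero if it fails. Losses are nonnegative and sum to at most $L$. So we can fix a market whose expected loss is at most $L/P$. Its expected loss is at most $2L/P$ when it is full. For at least $R/2$ of the groups, it is at most $4L/P$ when that group is removed.

Consider such a group, and let $E$ be the event that the agents outside it use at least $b-N/2$ units. When the group is removed, the loss on success is at least half the unused supply. By Markov's inequality, $E$ then has probability at least $\frac34-\delta\ge\frac12$. By group privacy, in the full market $E$ and success occur together with probability at least $\frac12e^{-N\eps}-(N+1)\delta$. When they do, a mass of at least $N/2$ in the group is unserved.

In the full market, the loss on success is at least half the unserved mass of high agents. Summing over the groups gives
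\[
\frac{2L}P\ \ge\ \frac R2\cdot\frac N4\cdot\Big(\tfrac12e^{-N\eps}-(N+1)\delta\Big).
\]
We have $RN\ge n/(8P)$ and $(N+1)\delta\le2\alpha$. Hence $\sqrt\alpha\le e^{-N\eps}\le260\alpha$, which is false for small $\alpha$.
\end{proof}

\section{Packing without a supply assumption}\label{sec:large}

Our second algorithm first samples a price vector, which it uses only to choose a unit for each resource. It then runs Algorithm~\ref{alg} in those units. For a large constant $C_3$, let
\[
K=C_3\bar\ell\ln\bar\ell,\qquad\sigma=K/(8\eps).
\]
\begin{enumerate}
\item Sample $w\in(0,\infty)^m$ from the density $\rho(p)\propto\prod_jp_j^K\cdot e^{-\eps D(p)/4}$. This is integrable because $D(p)\ge\sum_jb_jp_j$.
\item Delete every bundle that has $w_ja_j>4$ for some $j$. In the other bundles, replace $a_j$ by $w_ja_j/4$. Set $\tilde b_j=\min\{n,\max\{0,w_jb_j/4-\sigma\}\}$.
\item Run Algorithm~\ref{alg} on the new instance with supplies $\tilde b_j$, privacy parameters $(\eps/2,\delta/2)$, $\Pi=144m$ and $s=\sigma/(2C_1)$. Output $\bar x$.
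\end{enumerate}
The density $\rho$ is log-concave. We assume an exact sample from it and make no claim about running time.

\subsection{Proof of Theorem~\ref{thm:large} (privacy)}

Each agent contributes a term in $[0,1]$ to $D(p)$. So step 1 is an exponential mechanism~\cite{MT}, and it is $(\eps/2,0)$-differentially private. Given $w$, step 2 acts on each menu separately. In step 3 we have $M/\Pi\le\Lambda$, so \eqref{eq:s} holds if $C_3$ is large enough. By Proposition~\ref{prop} and composition, $w$ and the transcript together are $(\eps,\delta)$-differentially private. Lemma~\ref{lem:bill} completes the proof.

\subsection{Proof of Theorem~\ref{thm:large} (approximation)}

Let $t_j>0$ be a mode of the $j$-th marginal of $\rho$, and let $\mathcal B=\prod_j[t_j/2,2t_j]$.

\begin{lemma}\label{lem:box}
If $p\sim\rho$, then $\Pr[p\notin\mathcal B]\le2me^{-K/6}\le\delta/(2n)$.
\end{lemma}

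\begin{proof}
Marginals of log-concave functions are log-concave~\cite{Pre}. So the $j$-th marginal density has the form $f(t)=t^K\phi(t)$ with $\phi$ log-concave. At the mode $t_j$, the number $-K/t_j$ is a supergradient of $\ln\phi$. Therefore $f(\lambda t_j)\le f(t_j)e^{K(\ln\lambda-\lambda+1)}$, which is at most $e^{-K/6}f(t_j)$ for $\lambda\in\{\frac12,2\}$.

Fix one of these values of $\lambda$, and consider the exponential function that agrees with $f$ at $t_j$ and $\lambda t_j$. By log-concavity it lies below $f$ between the two points, and above $f$ beyond $\lambda t_j$. Comparing integrals shows that $f$ has mass at most $f(\lambda t_j)/f(t_j)\le e^{-K/6}$ beyond $\lambda t_j$. A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:slater}
There is an allocation $x^\circ$ with $\val(x^\circ)\ge\OPT-72m\sigma$ and $d_j(x^\circ)\le b_j-K/(\eps t_j)$ for all $j$, which uses only bundles with $t_ja_j\le2$ for all $j$.
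\end{lemma}

\begin{proof}
The integrals of $\partial_j\rho$ and of $\partial_j(p_j\rho)$ over the orthant vanish. So for $p\sim\rho$,
\[
\E[\partial_jD(p)]=\frac{4K}\eps\,\E\Big[\frac1{p_j}\Big]\ge\frac K{\eps t_j},\qquad\E[p_j\,\partial_jD(p)]=\frac{4(K+1)}\eps .
\]
The inequality holds because $\Pr[p_j\le2t_j]\ge\frac12$. The first relation says that the allocation $\E[x^*(p)]$ leaves $K/(\eps t_j)$ units of resource $j$ unused. By the second relation and \eqref{eq:dual}, its value is at least $\OPT-4m(K+1)/\eps$.

Obtain $x^\circ$ from this average by replacing $x^*(p)$ with the empty allocation when $p\notin\mathcal B$. No demand increases, and by Lemma~\ref{lem:box} the value drops by at most $1$. The total loss is at most $9mK/\eps=72m\sigma$. The claim about the bundles follows from \eqref{eq:afford}.
\end{proof}

Suppose that $w\in\mathcal B$ and that the guarantee of Proposition~\ref{prop} holds in step 3. Together these have probability at least $1-\delta$. Every bundle used by $x^\circ$ survives step 2. In the new units, $x^\circ$ leaves at least $\frac{w_j}4\cdot\frac K{\eps t_j}\ge\sigma$ of the supply $w_jb_j/4$ unused. So $x^\circ$ is feasible for $\tilde b$, and $\tilde b_j+\sigma\le w_jb_j/4$.

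Let $L_0=72m\sigma$, so that $\Pi\sigma=2L_0$ and $C_1\Pi s=L_0$. Let $v$ be the excess of $\bar x$ with respect to $\tilde b$. Proposition~\ref{prop} gives
\[
\val(\bar x)-\Pi v\ \ge\ \val(x^\circ)-L_0\ \ge\ \OPT-2L_0 ,
\]
where $\OPT$ refers to the original instance. In particular $\val(\bar x)\ge\OPT-O(mK/\eps)$.

It remains to show that $v\le\sigma$, since then $\bar x$ is feasible for the original instance. Suppose not, and let $\lambda=\sigma/v<1$. The mixture $\lambda\bar x+(1-\lambda)x^\circ$ has excess at most $\sigma$ with respect to $\tilde b$, so it is feasible for the original instance. But its value is at least
\[
\lambda(\OPT-2L_0+\Pi v)+(1-\lambda)(\OPT-L_0)=\OPT+(1-\lambda)L_0>\OPT ,
\]
which is impossible. This proves Theorem~\ref{thm:large}.\qed

\appendix
\section{Missing proofs in Section~\ref{sec:alg}}\label{app}

\subsection{Proof of Lemma~\ref{lem:gauss}}
For a standard Gaussian $\xi$ and $0\le B\le\frac14$,
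\[
\E e^{A\xi+B\xi^2}=(1-2B)^{-1/2}\exp\Big(\frac{A^2}{2(1-2B)}\Big)\le e^{2B+A^2}.
\]
Conditioning round by round shows that $\exp\sum(A\xi+B\xi^2-A^2-2B)$ has expectation at most $1$. Now apply Markov's inequality.

\subsection{Proof of Lemma~\ref{lem:g}}
Part (i) follows from $\lambda\le\kappa$ and $e^{1/2}<2$. Part (ii) is the Cauchy--Schwarz inequality.

For (iii), let $J=G(u)/144=1+\int_1^\kappa e^{-\lambda u}d\lambda$. The ratio $g_{r+1}/g_r$ is the mean of $\lambda$ under the density proportional to $\lambda^re^{-\lambda u}$ on $[1,\kappa]$. We must show that this mean is at most $6J$.

If $u\le1/\kappa$, then $J\ge\kappa/e$, and the mean is at most $\kappa$. If $u>1/\kappa$, extend the range to $[1,\infty)$, which only increases the mean. Then $\lambda-1$ is distributed as a mixture of Gamma variables with rate $u$ and shape at most $3$. So the mean is at most $1+3/u$. This is at most $6J$, because $J\ge1$ and $J\ge\int_0^\kappa e^{-\lambda u}d\lambda\ge(1-1/e)/u$.

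For (iv), $G$ is decreasing and $G(-1)\le144e^\kappa=144\ell^2$. Next, $g_{-1}(1)\le144\int_1^\infty e^{-\lambda}d\lambda\le144$. Finally, $2\sinh\lambda\ge2\lambda\cosh(\lambda/2)\ge\lambda e^{\lambda/2}$ and $\ell\ge\ln20$, so
\[
g_{-1}(-1)-g_{-1}(1)\ge144\int_1^\kappa e^{\lambda/2}d\lambda=288(\ell-\sqrt e)>4\ell .
\]

\subsection{Proof of Lemma~\ref{lem:small}}
We always have $\tau\le W/T$, $|z|\le W/T$ and $q\le3M$. On active pairs $G\le144\ell^2$, so $|z|+\tau G\le288\ell^2W/T$. Recall that $T\ge C_2\sqrt M\ell^4W^2$ and $\kappa\le\ell$. Hence each of
\[
\tau G^2,\qquad\sqrt q/T,\qquad T\sqrt M\,(z+\tau G)^2,\qquad(\kappa+\sqrt q)(|z|+\tau G)
\]
is $O(1/C_2)$. This proves the first three bounds. It also handles the part of the last two that does not involve $\xi$.

For the remaining part, note that $\Xi^2=2(\ell+\ln2T)=O(T^{1/4})$. On $\mathcal N$ we therefore have
\[
\kappa^2\tau\xi^2\le\ell^2W\Xi^2/T\le\Xi^2/\sqrt T,\qquad q\tau\xi^2\le\Xi^2/T .
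\]
Both quantities are $O(C_2^{-1/4})$.

\subsection{Proof of Lemma~\ref{lem:stable}}
Take any $q'\in Q$, and let $\omega_j=\sqrt{q'_j}-\sqrt{q_j}$. We have the identity
\[
2\sqrt{q_j'}=2\sqrt{q_j}+(q'_j-q_j)/\sqrt{q_j}-\omega_j^2/\sqrt{q_j},
\]
and first-order optimality of $q$ gives $\sum_j(\theta_j+1/\sqrt{q_j})(q_j'-q_j)\le0$. Therefore
\[
\langle q',\theta+v\rangle+2\sum_j\sqrt{q'_j}\le\Phi(\theta)+\langle q,v\rangle+\sum_j\Big((2\sqrt{q_j}\,\omega_j+\omega_j^2)v_j-\frac{\omega_j^2}{\sqrt{q_j}}\Big).
\]
Since $v_j\le1/(2\sqrt{q_j})$, the $j$-th summand is at most $2\sqrt{q_j}\,\omega_jv_j-\omega_j^2/(2\sqrt{q_j})\le2q_j^{3/2}v_j^2$.

\end{document}
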